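# Graphon games: A maximum principle proof of the convergence of sampled equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parise and Ozdaglar proved that equilibria of network games sampled from a graphon approach the equilibrium of the graphon game at an explicit rate. We give a short proof of their theorem in its most general form, with the same assumptions and constants. The proof examines a single agent, the one whose error is largest relative to her Bonacich centrality in the graphon. It needs no matrix concentration and no comparison of the sampled network with the graphon in operator or cut norm. The only concentration result used is the scalar Bernstein inequality. The argument also bounds the error of every individual agent, with no continuity assumption on the graphon.

## 1. Introduction

Graphon games make it possible to predict behavior on a large network from the random process that generated it, without observing the links. This rests on the main theorem of Parise and Ozdaglar (2018, Theorem 5; journal version 2023). Under a contraction condition, every equilibrium of a sampled network game is close, with high probability, to the equilibrium of one limiting game.

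The original proof first shows that the sampled network is close to the graphon in operator norm. This controls the action of the network on all strategy profiles at once, and it draws on random matrix theory. We show that it is enough to control the action of the network on *two deterministic functions*: the graphon equilibrium and the Bonacich centrality of the graphon. For each agent, these are sums of independent random variables.

### 1.1. Detailed contributions

First, we prove the theorem in the generalized form stated in Appendix B of Parise and Ozdaglar (2018). This form covers vector strategies, weighted and 0-1 networks, sparse sampling, the explicit error bound and almost sure convergence (Theorem 1 below).

The original argument embeds network games among graphon games, proves a perturbation theorem for graphon equilibria, and applies an operator norm estimate that depends on a matrix Chernoff inequality. We replace these steps by a scalar tail bound (Lemma 2) and one chain of inequalities, displayed in (4). We retain, and prove, two elementary ingredients of the original: best responses are Lipschitz, and sorted uniform samples are nearly equally spaced.

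Second, we obtain along the way a bound that holds for all agents simultaneously and for any measurable graphon (Theorem 2).

### 1.2. Related literature

The operator norm estimate in the original proof is due to Avella-Medina et al. (2020) and relies on Chung and Radcliffe (2011). Dasaratha (2020) also uses spectral norm concentration, in a study of centralities. Carmona et al. (2022) and Neuman and Tuschmann (2025) prove convergence for stochastic and dynamic games by comparing step graphons with their limit, in particular in cut norm. Rokade and Parise (2023) and Otsuka (2025) study limits of equilibria when uniqueness can fail.

The ideas we combine have precedents. Calder (2017), García Trillos and Murray (2019) and Yuan et al. (2020) pair pointwise concentration with a maximum principle to obtain continuum limits on random geometric graphs, and we follow that scheme. Turning a spectral radius condition into contraction in a weighted maximum norm is classical (Bertsekas and Tsitsiklis, 1989), and Bracale and Michailidis (2026) use it for finite network games. The role of Bonacich centrality in network games goes back to Ballester et al. (2006), and its graphon version to Avella-Medina et al. (2020). Finally, the online appendix of Parise and Ozdaglar (2018) contains a precursor of Lemma 2, for dense samples of Lipschitz graphons, which is used there to construct approximate equilibria.

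What we add is the observation that the centrality of the *graphon* is a valid contraction weight for the *sampled* game, and that this yields the full theorem.

### 1.3. Organization

Sections 2 and 3 introduce the two games. Section 4 states the convergence results, Section 5 gives extensions and Section 6 concludes. The proofs are in the Appendix.

## 2. Graphon games

### 2.1. Graphon games: The model

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Its operator
$$(\mathbb Wf)(x)=\int_0^1W(x,y)f(y)\,dy$$
acts coordinatewise on vector valued functions. We write $\lambda$ for its largest eigenvalue on $L^2([0,1])$.

Each agent $x\in[0,1]$ chooses a strategy in $\mathcal S\subset\mathbb R^n$ and has a parameter $\theta(x)\in\mathbb R^m$, where $\theta$ is measurable. Her payoff from strategy $s$ and local aggregate $z$ is $U(s,z,\theta(x))$.

**Definition 1 (Graphon equilibrium).** A measurable function $\bar s:[0,1]\to\mathcal S$ is a Nash equilibrium if, for every $x$, $\bar s(x)$ maximizes $U(\cdot,(\mathbb W\bar s)(x),\theta(x))$ over $\mathcal S$.

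We work under the hypotheses of Parise and Ozdaglar's theorem.

**Assumption 1 (Payoff).** In the variable $s$, the payoff is continuously differentiable and strongly concave with a uniform constant $\alpha_U>0$. For all values of the arguments,
$$\|\nabla_sU(s,z,\eta)-\nabla_sU(s,z',\eta')\|\le\ell_U\|z-z'\|+\ell_\theta\|\eta-\eta'\|.$$

**Assumption 2 (Strategy set).** $\mathcal S$ is nonempty, convex and compact. We set $s_{\max}=\max_{s\in\mathcal S}\|s\|$.

**Assumption 3 (Contraction).** $\ell_U\lambda<\alpha_U$.

**Assumption 4 (Lipschitz continuity).** There are $L>0$ and points $0=\omega_0<\dots<\omega_{\Omega+1}=1$ such that, with $\mathcal I_k=[\omega_{k-1},\omega_k)$,
$$|W(x,y)-W(x',y')|\le L(|x-x'|+|y-y'|),\qquad\|\theta(x)-\theta(x')\|\le L|x-x'|$$
whenever $x,x'\in\mathcal I_k$ and $y,y'\in\mathcal I_l$. If $\Omega>0$, then also $\|\theta(x)\|\le\theta_{\max}$ for all $x$.

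We abbreviate
$$a=\frac{\ell_U}{\alpha_U},\qquad b=\frac{\ell_\theta}{\alpha_U},\qquad K=\frac{\max\{a,b\}}{1-a\lambda},\qquad B(z,\eta)=\arg\max_{s\in\mathcal S}U(s,z,\eta).$$
Assumptions 1 and 2 make the best response $B$ well defined and single valued.

### 2.2. Graphon games: Equilibrium and centrality

The next lemma collects standard facts.

**Lemma 1 (Equilibrium and centrality).** *Suppose that Assumptions 1–3 hold.*

1. *$\|B(z,\eta)-B(z',\eta')\|\le a\|z-z'\|+b\|\eta-\eta'\|$.*
2. *The graphon game has a unique Nash equilibrium $\bar s$.*
3. *The Bonacich centrality $h=\sum_{k\ge0}a^k\mathbb W^k1$ satisfies $a\|h\|_{L^2}\le K$ and, at every point,*
$$h=1+a\mathbb Wh,\qquad 1\le h\le1+K.\tag{1}$$

Identity (1) explains why $h$ is useful. If every agent's error is at most $h$, then after one round of best responses it is at most $a\mathbb Wh=h-1$. This margin of one is the same for all agents, so it survives a small sampling error.

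**Example 1 (Why a weight is needed).** Let $W(x,y)=xy$. Then $\lambda=1/3$, while the largest degree is $\sup_x(\mathbb W1)(x)=1/2$. For $2<a<3$, Assumption 3 holds although $a\mathbb W$ expands the unweighted maximum norm. The weight $h(x)=1+\frac{3a}{2(3-a)}x$ restores contraction.

## 3. Sampled network games: Definition

Fix sparsity parameters $\kappa_N\in(0,1]$.

**Definition 2 (Sampled network game).** Draw types $t^1,\dots,t^N$ independently and uniformly from $[0,1]$. Form a symmetric matrix $A$ with zero diagonal in one of two ways.

- *Weighted network:* $A_{ij}=W(t^i,t^j)/N$ for $i<j$.
- *0-1 network:* $A_{ij}=P_{ij}/(\kappa_NN)$ for $i<j$. Given the types, the $P_{ij}$ are independent Bernoulli variables with means $\kappa_NW(t^i,t^j)$.

Agent $i$ chooses $s^i\in\mathcal S$ and receives $U(s^i,\sum_jA_{ij}s^j,\theta(t^i))$.

We treat the two cases together, since in both of them, for $i\neq j$,
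$$0\le A_{ij}\le\frac1{\kappa_NN},\qquad\mathbb E[A_{ij}\mid t^i,t^j]=\frac{W(t^i,t^j)}N.\tag{2}$$
Because $A_{ii}=0$, a profile is a Nash equilibrium exactly when $s^i=B(\sum_jA_{ij}s^j,\theta(t^i))$ for all $i$.

To compare a profile with $\bar s$, we rank the agents by type, $t^{(1)}\le\dots\le t^{(N)}$. For $x\in[\frac{i-1}N,\frac iN)$, let $\tau(x)=t^{(i)}$, and let $s^{[N]}(x)$ be the strategy of the agent of rank $i$. When the profile is an equilibrium, we call $s^{[N]}$ a *step function equilibrium*.

## 4. Sampled network games: Convergence analysis

### 4.1. The convergence theorem

From now on we fix confidence levels $\delta_N\in(0,e^{-1}]$ with $\log(N/\delta_N)/(\kappa_NN)\to0$. Set
$$r_N=\sqrt{\frac{\log(2N/\delta_N)}{\kappa_NN}},\qquad d_N=\frac1N+\sqrt{\frac{8\log(N/\delta_N)}N},$$
and, for large $N$,
$$q_N=\sqrt{(L^2-\Omega^2)d_N^2+\Omega d_N},\qquad p_N=\sqrt{L^2d_N^2+8\Omega d_N\theta_{\max}^2}.$$
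The term containing $\theta_{\max}$ is absent if $\Omega=0$. All four sequences tend to zero.

**Theorem 1 (Distance; Parise and Ozdaglar).** *Suppose that Assumptions 1–4 hold. For all large $N$, with probability at least $1-2\delta_N$, every step function equilibrium of the weighted game and of the 0-1 game satisfies*
$$\|s^{[N]}-\bar s\|_{L^2}\le K\rho_\kappa(N),\qquad\rho_\kappa(N)=2s_{\max}q_N+2s_{\max}r_N+p_N.$$
*Furthermore, $\|s^{[N]}-\bar s\|_{L^2}\to0$ almost surely.*

Here $K$ and $\rho_\kappa(N)$ are exactly the quantities in the original statement. The dense case is $\kappa_N=1$.

### 4.2. The steps of the proof

A statement holds *with probability $1-o(\delta_N)$* if it holds outside an event whose probability, divided by $\delta_N$, tends to zero. Any fixed number of such statements hold together with probability $1-o(\delta_N)$.

The first step tests the network against one fixed function.

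**Lemma 2 (Local aggregates).** *Fix a bounded measurable $f:[0,1]\to\mathbb R^k$. With probability $1-o(\delta_N)$,*
$$\Big\|\sum_jA_{ij}f(t^j)-(\mathbb Wf)(t^i)\Big\|\le\tfrac32r_N\|f\|_{L^2}\quad\text{for all }i.$$

The second step applies this lemma to $\bar s$ and to $h$, and considers the agent whose error is largest relative to $h$.

**Theorem 2 (Individual distance).** *Suppose that Assumptions 1–3 hold. With probability $1-o(\delta_N)$, every Nash equilibrium of the sampled game satisfies*
$$\|s^i-\bar s(t^i)\|\le2a\,s_{\max}r_N\,h(t^i)\quad\text{for all }i.$$

The last step accounts for the gap between an agent's type and her rank. This is the only use of Assumption 4. Let
$$D(x)=\int_0^1|W(\tau(x),y)-W(x,y)|\,dy.$$

**Lemma 3 (Sorting).** *With probability $1-o(\delta_N)$, we have $\sup_x|\tau(x)-x|\le d_N$ and, if Assumption 4 holds,*
$$\|D\|_{L^2}\le\tfrac32q_N,\qquad\|\theta\circ\tau-\theta\|_{L^2}\le p_N.$$

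Theorem 1 follows from Theorem 2 and Lemma 3 by the triangle inequality.

## 5. Extensions

### 5.1. Measurable graphons

Parise and Ozdaglar (2018) note that convergence does not require a Lipschitz graphon. Theorem 2 gives this directly, also for sparse networks.

**Corollary 1 (Convergence without continuity).** *Under Assumptions 1–3, $\|s^{[N]}-\bar s\|_{L^2}\to0$ almost surely.*

### 5.2. Directed networks

The proofs use one row of $A$ at a time. Symmetry serves only to identify $\lambda$ with the operator norm of $\mathbb W$. If $\lambda$ is defined to be that norm, all statements and proofs apply unchanged to nonsymmetric $W$, with a link drawn independently for each ordered pair.

## 6. Conclusion

The convergence of sampled equilibria follows from scalar concentration and the nonnegativity of link weights. The network need only act correctly on the graphon equilibrium, which makes that profile nearly an equilibrium of the sampled game, and on the graphon centrality, which keeps errors from growing.

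The method does not give the operator norm estimate of the original proof, which remains useful for other purposes. As in the original statement, the game is fixed before $N$ is taken large, and our threshold for $N$ depends on the game and on the sequences $\delta_N,\kappa_N$.

## Appendix: Omitted proofs

**Notation and tools.** The norm $\|\cdot\|$ is Euclidean, $\|f\|_{L^2}^2=\int_0^1\|f(x)\|^2dx$, and measurable means Borel. Since $0\le W\le1$, we have $\|(\mathbb Wf)(x)\|\le\|f\|_{L^2}$ for every $x$.

We use Bernstein's inequality in the following form (Boucheron et al., 2013, Sections 2.7–2.8). If $X_j$ are finitely many independent real random variables with $|X_j|\le c$ and $\sum_j\mathbb EX_j^2\le v$, then for $u>0$,
$$\Pr\Big[\Big|\sum_j(X_j-\mathbb EX_j)\Big|\ge u\Big]\le2\exp\Big(-\frac{u^2}{2(v+cu/3)}\Big).\tag{3}$$

### A.1. Section 2: Omitted proofs

**Proof of Lemma 1.**

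1. Let $s=B(z,\eta)$ and $s'=B(z',\eta')$. Optimality gives
$$\langle\nabla_sU(s,z,\eta),s-s'\rangle\ge0\ge\langle\nabla_sU(s',z',\eta'),s-s'\rangle.$$
Together with strong concavity, this yields
$$\begin{aligned}\alpha_U\|s-s'\|^2&\le\langle\nabla_sU(s',z,\eta)-\nabla_sU(s,z,\eta),s-s'\rangle\\&\le\langle\nabla_sU(s',z,\eta)-\nabla_sU(s',z',\eta'),s-s'\rangle.\end{aligned}$$
The claim follows from Cauchy–Schwarz and Assumption 1.

2. The operator $\mathbb W$ is compact and self-adjoint, and $|\langle f,\mathbb Wf\rangle|\le\langle|f|,\mathbb W|f|\rangle$ for scalar $f$. By Rayleigh's principle its norm is therefore $\lambda$. By part 1, the map $f\mapsto B(\mathbb Wf,\theta)$ is a contraction of $L^2([0,1];\mathbb R^n)$ with modulus $a\lambda<1$, so it has a unique fixed point. Since $(\mathbb Wf)(x)$ depends only on the $L^2$ class of $f$, exactly one representative satisfies the fixed point equation at every $x$.

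3. The terms of the series are nonnegative. Hence $h\ge1$, and $h=1+a\mathbb Wh$ by monotone convergence. Also $a\|h\|_{L^2}\le a\sum_k(a\lambda)^k\le K$, so $h\le1+a\|h\|_{L^2}\le1+K$. $\square$

### A.2. Section 4: Omitted proofs

**Proof of Lemma 2.** It suffices to treat scalar $f$, since the vector bound follows by summing the squared bounds for the $k$ coordinates. Let $\sigma=\|f\|_{L^2}$ and $F=\sup|f|$. If $\sigma=0$, both terms on the left vanish almost surely, so assume $\sigma>0$.

Fix $i$ and condition on $t^i$. The variables $X_j=A_{ij}f(t^j)$, $j\ne i$, are then independent. By (2),
$$\mathbb EX_j=\frac{(\mathbb Wf)(t^i)}N,\qquad|X_j|\le\frac F{\kappa_NN},\qquad\mathbb EX_j^2\le\frac{\mathbb E[A_{ij}f(t^j)^2]}{\kappa_NN}\le\frac{\sigma^2}{\kappa_NN^2}.$$
The sum of the $N-1$ means is within $\sigma/N$ of $(\mathbb Wf)(t^i)$.

Apply (3) with $u=\sigma(\frac32r_N-\frac1N)$. Since $r_N\to0$ and $r_N\ge N^{-1/2}$, the claim fails for agent $i$ with probability at most
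$$2\exp\Big(-\frac{\kappa_NNu^2}{2(\sigma^2+Fu/3)}\Big)=2\Big(\frac{\delta_N}{2N}\Big)^{9/8-o(1)}=o\Big(\frac{\delta_N}N\Big).$$
This bound depends on neither $i$ nor $t^i$. A union bound over $i$ completes the proof. $\square$

**Proof of Theorem 2.** Work on the event where Lemma 2 holds for $f=\bar s$ and $f=h$, and take $N$ so large that $Kr_N\le1/6$. Given any equilibrium $(s^j)$, set
$$M=\max_j\frac{\|s^j-\bar s(t^j)\|}{h(t^j)},$$
and let agent $i$ attain the maximum. Both $s^i$ and $\bar s(t^i)$ are best responses with parameter $\theta(t^i)$. Using Lemma 1, then Lemma 2 for $\bar s$, then Lemma 2 for $h$ together with (1), we get
$$\begin{aligned}Mh(t^i)&\le a\Big\|\sum_jA_{ij}s^j-(\mathbb W\bar s)(t^i)\Big\|\\&\le aM\sum_jA_{ij}h(t^j)+\tfrac32a\,s_{\max}r_N\\&\le M\big(h(t^i)-1+\tfrac32Kr_N\big)+\tfrac32a\,s_{\max}r_N.\end{aligned}\tag{4}$$
The term $Mh(t^i)$ cancels, leaving $\frac34M\le\frac32a\,s_{\max}r_N$. Hence $M\le2a\,s_{\max}r_N$. $\square$

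**Proof of Lemma 3.** Put $u=d_N-1/N$, and let $G(y)$ be the fraction of types that are at most $y$. For $y\in[0,1]$ and large $N$, inequality (3) with $c=v=1/N$ gives
$$\Pr[\,|G(y)-y|\ge u\,]\le2e^{-Nu^2/4}=2(\delta_N/N)^2.$$
If $t^{(i)}>i/N+u$, then $y=i/N+u$ lies in $[0,1]$ and $G(y)<y-u$. If $t^{(i)}<i/N-u$, then $y=i/N-u$ lies in $[0,1]$ and $G(y)\ge y+u$. So, outside an event of probability at most $4\delta_N^2/N$, we have $|t^{(i)}-i/N|\le u$ for all $i$. This implies $\sup_x|\tau(x)-x|\le d_N$.

Now suppose that Assumption 4 holds. Almost surely no type equals $1$. Then $x$ and $\tau(x)$ lie in the same interval $\mathcal I_k$ unless $x$ is within $d_N$ of one of $\omega_1,\dots,\omega_\Omega$. These exceptional $x$ have measure at most $2\Omega d_N$.

For exceptional $x$, we have $D(x)\le1$ and $\|\theta(\tau(x))-\theta(x)\|\le2\theta_{\max}$. For all other $x$, both quantities are at most $Ld_N$. Integrating the squares gives $\|\theta\circ\tau-\theta\|_{L^2}\le p_N$ and
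$$\|D\|_{L^2}^2\le L^2d_N^2+2\Omega d_N\le\tfrac94q_N^2,$$
where the last inequality holds once $\Omega d_N\le1/9$. $\square$

**Proof of Theorem 1.** For large $N$, Theorem 2 (for both networks) and Lemma 3 hold together with probability at least $1-2\delta_N$. Work on this event. Let $\mu=2a\,s_{\max}r_N$, and take $N$ so large that $\mu(1+K)\le s_{\max}/3$.

For bounded $f$, we have $\|(\mathbb Wf)(\tau(x))-(\mathbb Wf)(x)\|\le D(x)\sup\|f\|$. Taking $f=h$ and using Theorem 2 and (1),
$$\|s^{[N]}(x)-\bar s(\tau(x))\|\le\mu h(\tau(x))\le\mu h(x)+\tfrac13a\,s_{\max}D(x).$$
Taking $f=\bar s$ and using part 1 of Lemma 1,
$$\|\bar s(\tau(x))-\bar s(x)\|\le a\,s_{\max}D(x)+b\|\theta(\tau(x))-\theta(x)\|.$$
We add these bounds and take $L^2$ norms. By Lemma 3 and $a\|h\|_{L^2}\le K$,
$$\|s^{[N]}-\bar s\|_{L^2}\le2Ks_{\max}r_N+2a\,s_{\max}q_N+b\,p_N\le K\rho_\kappa(N),$$
since $a,b\le K$.

Finally, the condition on $\delta_N$ implies $\log N/(\kappa_NN)\to0$, so the bound also applies with $\delta_N=N^{-2}$ for $N\ge2$. For this choice the failure probabilities are summable and $\rho_\kappa(N)\to0$. The Borel–Cantelli lemma gives almost sure convergence, however the samples for different $N$ are coupled. $\square$

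### A.3. Section 5: Omitted proofs

**Proof of Corollary 1.** Take $\delta_N=N^{-2}$. By Theorem 2, Lemma 3 and Borel–Cantelli, almost surely $\|s^{[N]}-\bar s\circ\tau\|_{L^2}\to0$ and $\sup_x|\tau(x)-x|\to0$.

Fix a continuous $g:[0,1]\to\mathbb R^n$. By uniform continuity, $\|g\circ\tau-g\|_{L^2}\to0$ almost surely. By (3) and Borel–Cantelli, almost surely
$$\|(\bar s-g)\circ\tau\|_{L^2}^2=\frac1N\sum_j\|(\bar s-g)(t^j)\|^2\to\|\bar s-g\|_{L^2}^2.$$
Hence $\limsup_N\|s^{[N]}-\bar s\|_{L^2}\le2\|\bar s-g\|_{L^2}$ almost surely. Letting $g$ run through a sequence that converges to $\bar s$ in $L^2$ proves the claim. $\square$
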